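# A short martingale proof of the quantitative mean ergodic inequality on noncommutative $L_p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Liu and Xu proved a square function inequality for the ergodic averages of an invertible power bounded operator on a noncommutative $L_p$ space, $1<p<\infty$. We derive it from one lemma about martingales on a finite set and one telescoping identity. The proof uses no Calderón–Zygmund theory, BMO, interpolation, maximal inequality or Fourier analysis, and it works in every UMD Banach space. Their theorem on Lamperti contractions follows as a corollary.

## 1. Introduction

For an operator $T$, invertible in the second formula, put
$$M_n(T)=\frac1{n+1}\sum_{k=0}^nT^k,\qquad B_n(T)=\frac1{2n+1}\sum_{k=-n}^nT^k .$$
Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. The column and row norms of a sequence in $L_p(\mathcal M)$ are $\|(\sum x_i^*x_i)^{1/2}\|_p$ and $\|(\sum x_ix_i^*)^{1/2}\|_p$. The space $L_p(\mathcal M;\ell_2^{rc})$ is the intersection of the column and row spaces if $p\ge2$, and their sum if $p<2$.

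We give a new proof of the following theorem.

**Theorem A** (Hong–Liu–Xu [HLX, Theorem 1.1]). *Let $1<p<\infty$, and let $T$ be an invertible operator on $L_p(\mathcal M)$ with $K=\sup_{k\in\mathbb Z}\|T^k\|<\infty$. For every increasing sequence $(n_i)$ of positive integers and every $x\in L_p(\mathcal M)$,*
$$\big\|\big(M_{n_{i+1}}(T)x-M_{n_i}(T)x\big)_i\big\|_{L_p(\mathcal M;\ell_2^{rc})}\le C_pK^2\|x\|_p. \tag{1}$$
*The same holds with $B_n$ in place of $M_n$. The constant $C_p$ depends only on $p$.*

### Previous work

Jones, Ostrovskii and Rosenblatt [JOR] proved the inequality for Hilbert space contractions. For the classical $L_p$ theory see Jones, Kaufman, Rosenblatt and Wierdl [JKRW]. Avigad and Rute [AR] proved norm-variation estimates in uniformly convex spaces.

The proof in [HLX] transfers the problem to operator-valued functions on $\mathbb Z$ and splits the square function into three parts. One part is a martingale, and another is controlled by the main theorem of Hong and Xu [HX]. The third requires a weak type $(1,1)$ estimate, proved with the noncommutative Calderón–Zygmund decomposition, together with an $L_\infty$–BMO estimate and interpolation. The recent extension to groups of polynomial growth by Hong, Liu, Ray and Xu [HLRX] also goes through these two endpoints.

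### What is new

We prove the following statement directly, in the given space and for the given operator. Throughout, $(\varepsilon_i)$ denotes independent uniform random signs.

**Theorem B.** *Let $X$ be a UMD Banach space, let $1<p<\infty$, and let $T$ be an invertible operator on $X$ with $K=\sup_{k\in\mathbb Z}\|T^k\|<\infty$. For every finite nondecreasing sequence $(n_i)$ of nonnegative integers and every $x\in X$,*
$$\Big(\mathbb E\Big\|\sum_i\varepsilon_i\big(M_{n_{i+1}}(T)x-M_{n_i}(T)x\big)\Big\|^p\Big)^{1/p}\le CK^2\|x\|.$$
*The same holds with $B_n$ in place of $M_n$. The constant $C$ depends only on the numbers $\beta,\theta,r$ in* (U) *and* (T) *below.*

To my knowledge, both the proof and the extension to all UMD spaces are new. The only substantial inputs for Theorem A are the noncommutative Khintchine inequality and the unconditionality of martingale differences. Both also enter the proof in [HLX]. The endpoint estimates of [HLX] are not needed, and we do not reprove them. Section 5 deduces the second main theorem of [HLX].

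The argument borrows several classical ideas. Comparing ergodic averages with dyadic martingales goes back at least to [JKRW]. Averaging along an orbit is the transference idea of Calderón and Coifman–Weiss [CW]. The separation of scales in Lemma 1(b) comes from Figiel's shift estimate [F] and Bourgain's translation lemma [B]; see also [H]. Removing the binary digits of $n$ one at a time is the Rademacher–Menshov device. We use these ideas but none of the corresponding theorems.

## 2. Standard facts

Fix $1<p<\infty$. For a finite family in a Banach space $X$, write
$$[x_i]_i=\Big(\mathbb E\Big\|\sum_i\varepsilon_ix_i\Big\|^p\Big)^{1/p}.$$
This is a norm on families, and it does not depend on their order. It does not increase when terms are deleted, as one sees by averaging over the corresponding signs.

A UMD space has the following two properties [HNVW], and they are all that we use.

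**(U)** There is a constant $\beta$ such that, for every $X$-valued function $f$ on a finite probability space and every finite filtration, the martingale differences $d_i$ of $f$ satisfy
$$\big(\mathbb E_u[d_i(u)]_i^p\big)^{1/p}\le\beta\,\big(\mathbb E_u\|f(u)\|^p\big)^{1/p}.$$

**(T)** There are $r\in(1,p]$ and $\theta$ such that $[x_i]_i\le\theta\big(\sum_i\|x_i\|^r\big)^{1/r}$ for all finite families.

Property (U) is the definition of UMD averaged over the signs, and (T) says that $X$ has nontrivial type. We use (T) in the form
$$[y_{j,\ell}]_{j,\ell}\le\theta\Big(\sum_\ell[y_{j,\ell}]_j^r\Big)^{1/r}. \tag{2}$$
To get (2), replace $\varepsilon_{j,\ell}$ by $\varepsilon'_\ell\varepsilon_{j,\ell}$ with new independent signs $\varepsilon'_\ell$. This does not change the joint distribution. Apply (T) to the signs $\varepsilon'_\ell$, and then the triangle inequality in $L_{p/r}$.

For $X=L_p(\mathcal M)$, the Khintchine inequality of Lust-Piquard and Pisier [LP, LPP] states that
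$$[x_i]_i\approx\|(x_i)\|_{L_p(\mathcal M;\ell_2^{rc})}. \tag{3}$$
This space satisfies (U), and it satisfies (T) with $r=\min(p,2)$; see [PX]. All these constants depend only on $p$.

## 3. The martingale lemma

Fix $X$, $T$ and $x$ as in Theorem B, and put $\Gamma=\beta K^2\|x\|$. Define
$$a_n(z)=\frac1n\sum_{k=0}^{n-1}z^k,\qquad F_j=a_{2^j}(T^{-1})\,a_{2^j}(T)=4^{-j}\sum_{0\le u,v<2^j}T^{v-u}.$$
The $F_j$ are the dyadic Fejér means of $T$. We use them because they are exact averages of conditional expectations.

**Lemma 1.** *Let $J\ge0$ be an integer.*

*(a) For every finite nondecreasing sequence $(j_i)$ in $\{0,\dots,J\}$,*
$$[F_{j_{i+1}}x-F_{j_i}x]_i\le\Gamma .$$

*(b) For every integer $m\ne0$,*
$$\big[(T^{2^jm}-1)F_jx\big]_{0\le j\le J}\le8\big(1+\lceil\log_2|m|\rceil\big)\Gamma .$$

*Proof.* Take $N$ large and give $\Omega=\{0,\dots,2^N-1\}$ the uniform probability $\mathbb P$. Let $\mathcal D_j$ be its partition into consecutive intervals of length $2^j$. Define
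$$f(u)=T^ux,\qquad Rg=\mathbb E_u\,T^{-u}g(u)\quad\text{for } g:\Omega\to X.$$

Suppose that the $d_i$ are some of the martingale differences of $f$ for one filtration, and that $G_i\subset\Omega$ are arbitrary sets. The triangle inequality, deletion of terms and (U) give
$$[R(1_{G_i}d_i)]_i\le\mathbb E_u\big[1_{G_i}(u)T^{-u}d_i(u)\big]_i\le K\,\mathbb E_u[d_i(u)]_i\le\Gamma. \tag{4}$$
Write $f_I$ for the mean of $f$ on $I$. If $I\in\mathcal D_j$ and $I+h\subset\Omega$, then
$$R(1_If_{I+h})=2^{-N}2^{-j}\sum_{u,v\in I}T^{v+h-u}x=\mathbb P(I)\,T^hF_jx. \tag{5}$$

(a) Summing (5) over $I\in\mathcal D_j$ with $h=0$ gives $R\,\mathbb E(f\mid\mathcal D_j)=F_jx$. Apply (4) with $G_i=\Omega$ to the partitions $\mathcal D_{j_i}$, taken in reverse order.

(b) Replacing $T$ by $T^{-1}$ does not change $F_j$, so we may assume $m\ge1$. Put $L=1+\lceil\log_2m\rceil$, so that $2m\le2^L<4m$, and take $N\ge J+L$.

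Each interval of $\mathcal D_{j+L}$ consists of $2^L$ intervals of $\mathcal D_j$. Mark the first $m$ of them, and let $G_j$ be the union of all marked intervals of $\mathcal D_j$. Thus $\mathbb P(G_j)=m2^{-L}>1/4$.

Form a partition $\mathcal P_j$ from $\mathcal D_j$ by merging each marked interval $I$ with $I+2^jm$. These pairs are disjoint, and each lies in a single interval of $\mathcal D_{j+L}$. Hence the partitions
$$\mathcal D_j,\ \mathcal P_j,\ \mathcal D_{j+L},\ \mathcal P_{j+L},\ \dots$$
are successively coarser. As $j\le J$ runs through one residue class modulo $L$, the functions
$$d_j=\mathbb E(f\mid\mathcal D_j)-\mathbb E(f\mid\mathcal P_j)$$
are therefore among the differences of a single martingale.

On a marked interval $I$ we have $d_j=\frac12(f_I-f_{I+2^jm})$. So (5) gives
$$R(1_{G_j}d_j)=\frac{m}{2^{L+1}}\,(1-T^{2^jm})F_jx .$$
The scalar factor exceeds $1/8$. By (4), each of the $L$ residue classes contributes at most $8\Gamma$. ∎

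## 4. Proof of Theorems B and A

Put $A_n=a_n(T)=M_{n-1}(T)$. Fix a finite nondecreasing sequence $(n_i)$ of positive integers. We must bound $[A_{n_{i+1}}x-A_{n_i}x]_i$. Let $k(n)=\lfloor\log_2n\rfloor$ and $J=\max_ik(n_i)$.

### Step 1. A telescoping identity

For $0\le j\le k(n)$, round $n$ down to a multiple of $2^j$ and smooth at that scale:
$$V_j(n)=a_{2^j}(T^{-1})\,A_{2^j\lfloor n/2^j\rfloor}.$$
Then $V_0(n)=A_n$ and $V_{k(n)}(n)=F_{k(n)}$.

Let $\ell=\lfloor n/2^j\rfloor$. The condition $j<k(n)$ is equivalent to $\ell\ge2$. Assume it, and put $e=2\lfloor\ell/2\rfloor$. The identity $a_{bc}(z)=a_b(z^c)a_c(z)$ gives
$$V_j(n)=a_\ell(T^{2^j})F_j,\qquad V_{j+1}(n)=a_2(T^{-2^j})\,a_e(T^{2^j})F_j .$$
Thus $V_j(n)x-V_{j+1}(n)x$ depends only on $j$ and $\ell$. It equals $y_{j,\ell}=q_\ell(T^{2^j})F_jx$, where
$$q_\ell(z)=a_\ell(z)-\frac{1+z^{-1}}2a_e(z)=a_\ell(z)-a_e(z)+\frac{z^{e-1}-z^{-1}}{2e}. \tag{6}$$

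Let $I_{j,\ell}=[2^j\ell,2^j(\ell+1))$. Sum over $j$ and group the terms by the size of $\ell$. For $1\le n<2^{J+1}$ we obtain
$$A_nx=F_{k(n)}x+\sum_{s=1}^Jv_s(n),\qquad v_s(n)=\sum_{j=0}^J\ \sum_{2^s\le\ell<2^{s+1}}1_{I_{j,\ell}}(n)\,y_{j,\ell}. \tag{7}$$

In Steps 2 and 3 we fix $s\ge1$. The indices range over $0\le j\le J$ and $2^s\le\ell<2^{s+1}$.

### Step 2. The size of the family $(y_{j,\ell})$

Write $q_\ell(z)=\sum_mc_mz^m$. By (6), only exponents $-1\le m<2^{s+1}$ occur, and
$$\sum_mc_m=0,\qquad\sum_m|c_m|\le\frac2\ell+\frac1e\le3\cdot2^{-s}.$$
Hence $y_{j,\ell}=\sum_{m\ne0}c_m(T^{2^jm}-1)F_jx$, with coefficients independent of $j$. Lemma 1(b) gives
$$[y_{j,\ell}]_j\le24(s+2)2^{-s}\Gamma .$$
There are $2^s$ values of $\ell$, so (2) gives
$$[y_{j,\ell}]_{j,\ell}\le24\,\theta\,(s+2)\,2^{-s(1-1/r)}\,\Gamma. \tag{8}$$

### Step 3. Each interval is entered and left at most once

The intervals $I_{j,\ell}$ are pairwise disjoint, because for each $j$ they tile $[2^{j+s},2^{j+s+1})$. If $n_i$ and $n_{i+1}$ lie in the same interval, then $v_s(n_{i+1})-v_s(n_i)=0$. Discard these indices $i$.

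As $i$ runs through the remaining indices, monotonicity shows that $n_i$ visits each interval at most once, and so does $n_{i+1}$. Apart from zeros, each of the families $(v_s(n_i))_i$ and $(v_s(n_{i+1}))_i$ is then a subfamily of $(y_{j,\ell})$. Therefore
$$[v_s(n_{i+1})-v_s(n_i)]_i\le2\,[y_{j,\ell}]_{j,\ell}. \tag{9}$$

Apply Lemma 1(a) to the first term of (7), and (8) and (9) to the others. This gives
$$[A_{n_{i+1}}x-A_{n_i}x]_i\le\Big(1+48\,\theta\sum_{s\ge1}(s+2)2^{-s(1-1/r)}\Big)\beta K^2\|x\|.$$
The series converges because $r>1$. This proves Theorem B for $M_n$.

### Two-sided averages

Put $S_n=\frac12\big(M_n(T)+M_n(T^{-1})\big)$. Then
$$B_n(T)=S_n+W_n,\qquad W_n=\frac{S_n-1}{2n+1}.$$
The estimate just proved, applied to $T$ and $T^{-1}$, handles $S_n$. Since $\|S_{n+1}-S_n\|\le2K/(n+2)$ and $\|S_n-1\|\le2K$,
$$\sum_{n\ge0}\|W_{n+1}-W_n\|\le2K\sum_{n\ge0}\Big(\frac1{(n+2)(2n+3)}+\frac1{2n+1}-\frac1{2n+3}\Big)\le3K.$$
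By the triangle inequality, $W_n$ contributes at most $3K\|x\|\le 3K^2\|x\|$. This completes the proof of Theorem B. ∎

### Proof of Theorem A

For finite sequences, combine Theorem B for $X=L_p(\mathcal M)$ with (3). For an infinite sequence, the partial sums of the random series in Theorem B form an $L_p$-bounded martingale with values in a reflexive space, so they converge in $L_p$. By (3), the truncated sequences converge in $L_p(\mathcal M;\ell_2^{rc})$, and (1) passes to the limit. ∎

Taking $T$ to be the shift on $\ell_p(\mathbb Z;L_p(\mathcal M))$ also gives the operator-valued inequality [HLX, Theorem 1.7(iii)].

## 5. Lamperti contractions

An operator $S$ on $L_p(\mathcal M)$ is *Lamperti* if $(Se)^*Sf=Se(Sf)^*=0$ for all projections $e,f$ of finite trace with $ef=0$.

**Corollary C.** *Let $1<p<\infty$, and let $T$ lie in the strong operator closure of the convex hull of the Lamperti contractions on $L_p(\mathcal M)$. Then (1) holds for $M_n(T)$ with right-hand side $C_p\|x\|_p$.*

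This is [HLX, Theorem 1.4]. The preprint version assumes that $T$ is positive when $p<2$. We prove the unrestricted form, as quoted in [HLRX].

The reduction to isometries is due to Hong, Ray and Wang [HRW], building on Fackler and Glück [FG]. We include a short version that uses the skew product familiar from random ergodic theorems. It starts from their structure theorem [HRW, Theorem 3.3]:

> A Lamperti contraction has the form $Sx=wb\pi(x)$ for $x\in\mathcal M$ with support of finite trace. Here $\pi:\mathcal M\to\mathcal M$ is a normal Jordan $*$-homomorphism, $b$ is a positive self-adjoint operator affiliated with $\mathcal M$ whose spectral projections commute with $\pi(\mathcal M)$, and $w\in\mathcal M$ satisfies $w^*w=\pi(1)=\operatorname{supp}b$. Moreover, $\tau(b^p\pi(x))\le\tau(x)$ for $x\ge0$.

*Proof of Corollary C.* Fix a finite increasing sequence $(n_i)$ with largest term $n_*$, and write $\Delta_i=M_{n_{i+1}}-M_{n_i}$. As before, it suffices to prove
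$$[\Delta_i(T)x]_i\le C_p\|x\|_p. \tag{10}$$

*Isometries.* Let $U$ be an isometry, not necessarily onto, of a noncommutative $L_p$ space $Y$. Let $(\sigma g)(k)=g(k+1)$ be the shift on $\ell_p(\mathbb Z;Y)$, which is again a noncommutative $L_p$ space.

For $y\in Y$ and $H\ge1$, put $g(k)=U^ky$ for $0\le k<H+n_*$, and $g(k)=0$ otherwise. Then $(\Delta_i(\sigma)g)(k)=U^k\Delta_i(U)y$ for $0\le k<H$. Theorem B for $\sigma$ gives
$$H\,[\Delta_i(U)y]_i^p\le[\Delta_i(\sigma)g]_i^p\le C_p^p(H+n_*)\|y\|^p .$$
Letting $H\to\infty$ proves (10) for $U$.

*Completing a Lamperti contraction to an isometry.* Let $S=wb\pi(\cdot)$. By Størmer's theorem [S], $\pi$ is the orthogonal sum of a $*$-homomorphism $\pi_1$ and a $*$-antihomomorphism $\pi_2$. These are obtained by cutting with central projections of the von Neumann algebra generated by $\pi(\mathcal M)$, so their ranges commute with $b$. Thus each $\nu_k=\tau(b^p\pi_k(\cdot))$ is a normal trace, and
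$$\|Sx\|_p^p=\nu_1(|x|^p)+\nu_2(|x^*|^p)=(\nu_1+\nu_2)(|x|^p).$$
Since $\nu_1+\nu_2\le\tau$, the Radon–Nikodym theorem for traces gives $\nu_1+\nu_2=\tau(\rho\,\cdot)$ with $\rho$ central and $0\le\rho\le1$. By density, $\|Sx\|_p=\|\rho^{1/p}x\|_p$ on all of $L_p(\mathcal M)$. Hence
$$\widetilde S(z_0,z_1,z_2,\dots)=\big(Sz_0,\ (1-\rho)^{1/p}z_0,\ z_1,\ z_2,\dots\big)$$
is an isometry of $Z=\ell_p(L_p(\mathcal M))$.

*Convex combinations.* Let $T=\sum_{a=1}^d\lambda_aS_a$ be a convex combination of Lamperti contractions. Give $\Sigma=\{1,\dots,d\}^{\mathbb N}$ the product probability $\lambda^{\otimes\mathbb N}$. On the noncommutative $L_p$ space $Y=L_p(\Sigma;Z)$, define the isometry
$$(Ug)(\omega_1,\omega_2,\dots)=\widetilde S_{\omega_1}\,g(\omega_2,\omega_3,\dots).$$
Let $y\in Y$ be the constant function $(x,0,0,\dots)$. Let $Q:Y\to L_p(\mathcal M)$ be the contraction that takes the mean of the zeroth coordinate. By independence,
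$$QU^ky=\mathbb E\,S_{\omega_1}\cdots S_{\omega_k}x=T^kx\qquad(k\ge0).$$
Therefore $[\Delta_i(T)x]_i\le[\Delta_i(U)y]_i\le C_p\|x\|_p$.

Finally, if a net of contractions converges strongly, so does each of its powers. Thus (10) passes to the strong operator closure. ∎

## References

[AR] J. Avigad, J. Rute, *Oscillation and the mean ergodic theorem for uniformly convex Banach spaces*, Ergodic Theory Dynam. Systems 35 (2015), 1009–1027.

[B] J. Bourgain, *Vector-valued singular integrals and the $H^1$–BMO duality*, in Probability Theory and Harmonic Analysis, Dekker, 1986, 1–19.

[CW] R. R. Coifman, G. Weiss, *Transference Methods in Analysis*, CBMS 31, Amer. Math. Soc., 1977.

[FG] S. Fackler, J. Glück, *A toolkit for constructing dilations on Banach spaces*, Proc. London Math. Soc. 118 (2019), 416–440.

[F] T. Figiel, *On equivalence of some bases to the Haar system in spaces of vector-valued functions*, Bull. Polish Acad. Sci. Math. 36 (1988), 119–131.

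[HLRX] G. Hong, W. Liu, S. K. Ray, B. Xu, *Lamperti operators, dilation theory, and applications in noncommutative ergodic theory*, arXiv:2601.02174 (2026).

[HLX] G. Hong, W. Liu, B. Xu, *Quantitative mean ergodic inequalities: power bounded operators acting on one single noncommutative $L_p$ space*, J. Funct. Anal. 286 (2024), 110190; arXiv:2301.00186. Theorem numbers refer to the preprint.

[HRW] G. Hong, S. K. Ray, S. Wang, *Maximal ergodic inequalities for some positive operators on noncommutative $L_p$-spaces*, J. London Math. Soc. 108 (2023), 362–408.

[HX] G. Hong, B. Xu, *A noncommutative weak type $(1,1)$ estimate for a square function from ergodic theory*, J. Funct. Anal. 280 (2021), 108959.

[H] T. Hytönen, *Foundations of vector-valued singular integrals revisited—with random dyadic cubes*, arXiv:1110.5826.

[HNVW] T. Hytönen, J. van Neerven, M. Veraar, L. Weis, *Analysis in Banach Spaces*, Vols. I and II, Springer, 2016 and 2017, Chapters 4 and 7.

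[JKRW] R. Jones, R. Kaufman, J. Rosenblatt, M. Wierdl, *Oscillation in ergodic theory*, Ergodic Theory Dynam. Systems 18 (1998), 889–935.

[JOR] R. Jones, I. Ostrovskii, J. Rosenblatt, *Square functions in ergodic theory*, Ergodic Theory Dynam. Systems 16 (1996), 267–305.

[LP] F. Lust-Piquard, *Inégalités de Khintchine dans $C_p$ $(1<p<\infty)$*, C. R. Acad. Sci. Paris 303 (1986), 289–292.

[LPP] F. Lust-Piquard, G. Pisier, *Noncommutative Khintchine and Paley inequalities*, Ark. Mat. 29 (1991), 241–260.

[PX] G. Pisier, Q. Xu, *Non-commutative $L^p$-spaces*, in Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1459–1517.

[S] E. Størmer, *On the Jordan structure of $C^*$-algebras*, Trans. Amer. Math. Soc. 120 (1965), 438–447.
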